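\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\BE{\mathbb{E}}
\def\dint{{\rm d}}
\def\1{\mathbf{1}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}

\title{Optimal tests of multivariate uniformity\\ on an unknown observation window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\em MSC 2020 subject classifications.} Primary 62G10; Secondary 62C20, 60D05}
\footnotetext{{\em Key words and phrases.} Uniform distribution; unknown support; minimax separation rate; random geometric graph; random Cantor set; moment matching}}

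\begin{abstract}
We determine how far from uniformity a density must be for this to be detectable from $n$ observations when neither the shape nor the volume of its support $W\subset\R^d$ is known. Suppose that the density is $s$-H\"older on $W$ and that $\partial W$ has codimension at least $\gamma\in(0,1]$ at all locations and scales. If $\gamma>sd/(4s+d)$, the minimax separation rate in total variation is $n^{-2s/(4s+d)}$, as for a known support. Otherwise it is $n^{-(s+\gamma)/(2s+d)}$, up to logarithmic factors. For $\gamma=1$, not knowing the support is thus free up to dimension four, while from dimension five on it costs a power of $n$ for sufficiently smooth densities. The rates are attained by a test based on edge counts of random geometric graphs. It keeps its level in finite samples, and its radii can be selected from the data at the price of an iterated logarithm. For the lower bound we show that small holes along random Cantor sets can imitate smooth dents in the density.
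\end{abstract}

\section{Introduction}

Before searching a point pattern for clusters or modes, one should check that it has any structure at all. Often the region that carries the pattern is not given. The habitat of a species, the extent of a deposit and the part of a feature space occupied by a population are visible only through the data. Absence of structure then means uniformity on \emph{some} set. Formally, let
$$
\mathscr{X}_n:=\{X_1,\ldots,X_n\}
$$
consist of independent identically distributed (i.i.d.) random vectors in $\R^d$, $d\ge1$, with density $f$, and let $\cW$ be a class of possible observation windows. We study the \emph{null hypothesis}
\begin{equation}\label{H0}
H_0:\ X_1\sim\mathcal{U}(W)\quad\text{for some } W\in\cW,
\end{equation}
where $\mathcal{U}(W)$ is the uniform distribution on $W$. Some restriction on $\cW$ is indispensable, since a sample from any bounded density looks like a uniform sample on a sufficiently fine random set.

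For a known window the limits of testing are well understood. Densities of smoothness $s$ can be detected at distance $n^{-2s/(4s+d)}$ and no closer, see \cite{Ingster87} for $d=1$ and \cite{APS,BW} for the multivariate case. Unknown smoothness is treated in \cite{FL,Ingster00}. The problem of an unknown window has been discussed in cluster analysis at least since Smith and Jain \cite{SJ}. The closest work to ours is that of Berrendero, Cuevas and Pateiro-L\'opez \cite{BCP1,BCP2}, who insert an estimate of a $\lambda$-convex support into the maximal spacing test and the distance to boundary test, and study the resulting procedures through consistency results and simulations. For discrete distributions with unknown support the sample complexity is known from \cite{BC,DKS}, but there neither geometry nor smoothness plays a role. To our knowledge, the minimax rate for \eqref{H0} has not been determined for any nonparametric class of windows in $\R^d$.

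Our starting point is the paper of Ebner, Nestmann and Schulte \cite{ENS}. They test uniformity through the edges of the random geometric graph, in which two sample points are joined if their distance is at most $r_n$. They ask for a data dependent best choice of the parameters, and they point out that their statistic $T_{a,n}(\beta)$ can be used for a window of unknown shape if its volume is known. To suppress boundary effects, this statistic needs $n^2r_n^{d+2}\to0$. By \cite[Theorem 4.2]{ENS}, it then has asymptotically trivial power against interior perturbations of size $n^{-1/(d+2)}$, however smooth they are.

We keep the edge counts, but we neither estimate the window nor correct for its boundary. Instead, we test uniformity separately in every dyadic cube. Under $H_0$, with high probability only cubes that meet $\partial W$ are conspicuous, so we reject if the conspicuous cubes are too many to be explained by a boundary. The size of $\partial W$ is measured by an exponent $\gamma\in(0,1]$: locally, its $r$-neighbourhood has volume at most of order $r^\gamma$. Hypersurfaces correspond to $\gamma=1$ and fractal boundaries to $\gamma<1$. Our main result, Theorem \ref{thm:main}, states that the minimax separation rate is
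\begin{equation}\label{rate}
n^{-2s/(4s+d)}\quad\text{if }\ \gamma>\gamma_*:=\frac{sd}{4s+d},
\qquad\text{and}\qquad
n^{-(s+\gamma)/(2s+d)}\quad\text{if }\ \gamma\le\gamma_*,
\end{equation}
up to constants in the first case and up to powers of $\log n$ in the second. The second rate interpolates between the classical rates of testing ($\gamma=\gamma_*$) and of estimation ($\gamma\to0$). In every dimension, and without knowing the volume, the new test detects a fixed infinitely differentiable perturbation of size $n^{-1/2+\delta}$ for each $\delta>0$.

The main difficulty is the lower bound for $\gamma<\gamma_*$. We use priors with matching moments, as in functional estimation \cite{LNS,WY} and tolerant testing \cite{CJKL,KMWB}. In those problems the values of the density can be randomised freely. Here a null density takes only one positive value, and its support must have a small boundary. We therefore have to match the multipoint coverage probabilities of random \emph{sets} with the tensor powers of a smooth function. The unmatched moments are controlled by an exponential moment of the overlap of two independent sets, a device used for random paths in \cite{ACHZ}.

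Section \ref{sec:local} introduces the local edge statistics. In Section \ref{sec:test} we define the test and give its level and power, and Section \ref{sec:lower} shows that its rate cannot be improved. Section \ref{sec:other} treats a larger and a smaller class of windows, and Section \ref{sec:concl} lists what remains open. All proofs are in the appendix.

\section{Properties of local edge counts}\label{sec:local}

We write $|A|$ for the volume of $A\subset\R^d$, $\|\cdot\|$ for the Euclidean norm and $\kappa_d$ for the volume of the unit ball. The set of points at distance at most $r$ from $A$ in the \emph{maximum} norm is denoted by $A^{[r]}$. In particular, $x^{[r]}=x+[-r,r]^d$. All cubes are axis-parallel, and $\cQ_j$ is the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-j}$. For $s>0$ and $L\ge2$ let $\cH(s,L)$ be the class of functions $g:\R^d\to[-L,L]$ whose partial derivatives of order $\lceil s\rceil-1$ exist and are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $L$.

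Let $G$ be a non-empty union of cubes from $\cQ_j$, and let $N_G$ be the number of sample points in $G$. We put $f_G:=|G|^{-1}\int_Gf$ and $\|u\|_G^2:=|G|^{-1}\int_Gu^2$. Chernoff's bound and the inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ give
\begin{equation}\label{count}
\PP\Big(\big|\sqrt{N_G}-\sqrt{n|G|f_G}\big|>\sqrt t\Big)\le 2e^{-t},\qquad t>0.
\end{equation}
We turn each cube of $G$ into a flat torus by identifying opposite faces. For $0<r\le2^{-j-1}$ we write $x\sim y$ if $x$ and $y$ lie in the same cube of $G$ and their Euclidean distance on this torus is at most $r$. The centred number of edges of the resulting random geometric graph is
$$
S_{G,r}:=\sum_{1\le i<k\le n}\1\{X_i\sim X_k\}-\frac{\kappa_dr^d}{|G|}\binom{N_G}{2}.
$$
If $f$ is constant on $G$, the conditional law of $S_{G,r}$ given $N_G$ does not depend on $f$ and can be simulated. Let $q_{G,r}(t)$ be its $(1-e^{-t})$-quantile, which is a function of $N_G$. Then
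\begin{equation}\label{quantile}
\PP\big(S_{G,r}>q_{G,r}(t)\big)\le e^{-t}\qquad\text{whenever $f$ is constant on $G$.}
\end{equation}
The power of this local test is described by the next theorem, whose proof is in Appendix \ref{app:local}.

\begin{theorem}\label{thm:local}
There are constants $\vartheta=\vartheta(d,s)\in(0,1/2]$ and $C=C(d,s,L)$ with the following property. Let $n\ge2$, $t\ge1$, $0<r\le\vartheta2^{-j}$ and $\sigma:=n^{-1}(|G|r^d)^{-1/2}$. If $f$ coincides on $G$ with a function from $\cH(s,L)$ and
\begin{equation}\label{signal}
\|f-f_G\|_G\ge C\Big(r^s+t^{1/4}\sigma^{1/2}+t\sigma+\sqrt{t/(n|G|)}\Big),
\end{equation}
then $\PP(S_{G,r}\le q_{G,r}(t))\le5e^{-t}$.
\end{theorem}

Thus unweighted edges suffice for every $s>0$, although the kernel $\1\{x\sim y\}$ is neither positive definite nor of higher order.

\section{Testing for uniformity on an unknown window}\label{sec:test}

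Let $\gamma\in(0,1]$, $\Lambda\ge1$ and $\ell(R):=1+\log(1/R)$. We denote by $\cW(\gamma,\Lambda)$ the class of non-empty Borel sets $W\subset[0,1)^d$ such that
\begin{align}
|P\cap(\partial W)^{[r]}|&\le\Lambda\,\ell(R)\,r^\gamma R^{d-\gamma}
&&\text{for all cubes $P$ of side $R\le1$ and all $0<r\le R$,}\tag{W1}\label{W1}\\
|W\cap x^{[r]}|&\ge r^d/\Lambda
&&\text{for all $x\in W$ and $0<r\le1$.}\tag{W2}\label{W2}
\end{align}
For $\gamma=1$, condition \eqref{W1} is a localised form of the boundary condition in \cite[Section 2]{ENS}. The factor $\ell(R)$ only enlarges the class, and its role is explained in Remark \ref{rem:log}. Condition \eqref{W2} is the standardness assumption of set estimation, see \cite{CF}. With a suitable $\Lambda$, the class $\cW(1,\Lambda)$ contains any given convex body, Lipschitz domain or finite union of such sets in the unit cube. The von Koch snowflake is covered by $\gamma=2-\log4/\log3$. Windows may be disconnected and may have arbitrarily thin cracks.

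We measure the deviation of $f$ from uniformity by
$$
\Delta(f):=\inf_A\int\Big|f-\frac{\1_A}{|A|}\Big|,
$$
where $A$ runs through all Borel sets of positive finite volume. For a class $\cW$ let $\mathcal{F}(\cW,\varepsilon)$ be the set of densities $f=g\1_W$ with $W\in\cW$, $g\in\cH(s,L)$ and $\Delta(f)\ge\varepsilon$. No positive lower bound on $g$ is assumed. Throughout, $\alpha\in(0,1/2)$ is fixed.

To define the test, let $n\ge3$ and let $J_n$ be the largest $j$ with $2^{jd}\le n/\log n$. For $0\le j\le J_n$ take a set $\cR_j\subset(0,2^{-j-1}]$ of $m_n$ radii, and put
$$
t_j:=\log\big(14\,m_n2^{(d+1)j}/\alpha\big).
$$
For $c>0$ we call a cube $Q\in\cQ_j$ \emph{$c$-marked} if $N_Q\ge1$ and if
$$
\big|\sqrt{N_Q}-\sqrt{n|Q|c}\big|>\sqrt{t_j}\qquad\text{or}\qquad S_{Q,r}>q_{Q,r}(t_j)\ \text{ for some } r\in\cR_j.
$$
A family of dyadic cubes is \emph{thin} if, for all $0\le i\le j\le J_n$ and $P\in\cQ_i$, at most
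$$
\Lambda\,\ell(2^{-i})\,2^{(j-i)(d-\gamma)}
$$
of its members belong to $\cQ_j$ and lie in $P$. \emph{The test $\varphi_n$ rejects $H_0$ if there is no $c>0$ for which the $c$-marked cubes form a thin family.} There are at most $2n$ cubes, and each is unmarked for $c$ in an interval. Hence only $O(n)$ values of $c$ need to be examined.

We consider two choices of the radii.
\begin{itemize}
\item[(i)] If $s$ is known, $m_n:=1$ and $\cR_j:=\{r_j\}$, where
\begin{equation}\label{radii}
r_j:=\min\{\vartheta2^{-j},\rho_j\},\qquad \rho_j:=\big(2^{jd/2}\sqrt{t_0}/n\big)^{2/(4s+d)}.
\end{equation}
\item[(ii)] If $s$ is unknown, $m_n:=\lceil2\log_2n\rceil$ and $\cR_j:=\{2^{-j-1},\ldots,2^{-j-m_n}\}$. Each cube then uses the radius that is most significant for its data, and the test depends on neither $s$ nor $L$.
\end{itemize}
Note that $t_0$ is constant in case (i) and of order $\log\log n$ in case (ii). The following theorem is proven in Appendix \ref{app:upper}.

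\begin{theorem}\label{thm:upper}
Let the radii be chosen as in (i) or (ii).
\begin{itemize}
\item[(a)] For all $n\ge3$ and $W\in\cW(\gamma,\Lambda)$, the test $\varphi_n$ rejects with probability at most $\alpha$ under $\mathcal{U}(W)$.
\item[(b)] There are $C$ and $n_0$, depending only on $d,s,L,\gamma,\Lambda,\alpha$, such that for $n\ge n_0$ the test $\varphi_n$ rejects with probability at least $1-\alpha$ under every $f\in\mathcal{F}(\cW(\gamma,\Lambda),\varepsilon)$, provided that
$$
\varepsilon\ge C\big(\sqrt{t_0}/n\big)^{2s/(4s+d)}+(\log n)^C\,n^{-(s+\gamma)/(2s+d)}.
$$
\end{itemize}
\end{theorem}

The two exponents agree for $\gamma=\gamma_*$, and for $\gamma>\gamma_*$ the second term is negligible. In that case the data driven radii replace $n$ by $n/\sqrt{\log\log n}$. Combining dyadic scales in this way is a device from \cite{Ingster00}, where the same loss is shown to be unavoidable for a known interval.

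\section{Behaviour under least favourable alternatives}\label{sec:lower}

The \emph{minimax separation rate} $\varepsilon_n(\cW)$ is the infimum of all $\varepsilon$ for which some test based on $\mathscr{X}_n$ rejects with probability at most $\alpha$ under every $\mathcal{U}(W)$, $W\in\cW$, and with probability at least $1-\alpha$ under every $f\in\mathcal{F}(\cW,\varepsilon)$. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from zero and infinity for large $n$. We can now state our main result.

\begin{theorem}\label{thm:main}
There is a constant $\Lambda_d$, depending only on $d$, such that the following holds for all $s>0$, $L\ge2$, $\gamma\in(0,1]$ and $\Lambda\ge\Lambda_d$.
\begin{itemize}
\item[(a)] If $\gamma>sd/(4s+d)$, then $\varepsilon_n(\cW(\gamma,\Lambda))\asymp n^{-2s/(4s+d)}$.
\item[(b)] If $\gamma\le sd/(4s+d)$, there are $c,C>0$ such that, for large $n$,
$$
c\,(\log n)^{-5}\,n^{-(s+\gamma)/(2s+d)}\le\varepsilon_n(\cW(\gamma,\Lambda))\le(\log n)^{C}\,n^{-(s+\gamma)/(2s+d)}.
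$$
\end{itemize}
\end{theorem}

The upper bounds follow from Theorem \ref{thm:upper}, and the lower bounds are proven in Appendix \ref{app:lower}. For $\gamma=1$, the rate of a known window is attainable if $d\le4$, or if $d\ge5$ and $s<d/(d-4)$. If $d\ge5$ and $s>d/(d-4)$, every test loses a power of $n$.

The alternatives behind (b) have a simple form. Ignoring logarithms, put $h=n^{-1/(2s+d)}$. A dent of width $h$ and depth $h^s$ is just too small to be seen on its own. We place $h^{-(d-\gamma)}$ such dents along a set of dimension $d-\gamma$, so that $\Delta(f)$ is of order $h^{s+\gamma}$. If the window is known and $\gamma<\gamma_*$, one detects them by adding up the evidence. If it is unknown, each dent could be a cloud of tiny holes, and there are few enough dents for these holes to comply with \eqref{W1}.

\begin{remark}\label{rem:log}
The factor $\ell(R)$ in \eqref{W1} lets us match about $\log n$ moments, but it does not cause the phase transition. If it is deleted, part (a) and the upper bound in (b) remain true. For each integer $K\ge2$ and $\Lambda\ge K\Lambda_d$, the lower bound in (b) then holds in the form $c\,n^{-(s+\gamma)/(2s+d-d/K)}$. For $\gamma<\gamma_*$ and large $K$ this still exceeds $n^{-2s/(4s+d)}$ by a power of $n$. The proof is at the end of Appendix \ref{app:lower}.
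\end{remark}

\section{Other classes of observation windows}\label{sec:other}

In low dimensions the assumptions on $W$ can be weakened considerably. Let $\cW_0(\gamma,\Lambda)$ consist of all Borel sets $W\subset[0,1)^d$ of positive volume that satisfy \eqref{W1} for the single cube $P=[0,1)^d$. In high dimensions, on the other hand, it helps to exclude thin holes. Let $\cW_1(\gamma,\Lambda)$ consist of those $W\in\cW(\gamma,\Lambda)$ for which
\begin{equation}\tag{W3}\label{W3}
|x^{[r]}\setminus W|\ge r^d/\Lambda\qquad\text{for all $x\in\partial W$ and $0<r\le1$.}
\end{equation}
Convex bodies and Lipschitz domains have this property. We prove the next theorem in Appendix \ref{app:other}.

\begin{theorem}\label{thm:other}
Let $\Lambda\ge\Lambda_d$.
\begin{itemize}
\item[(a)] If $\gamma/d>2s/(4s+d)$, then $\varepsilon_n(\cW_0(\gamma,\Lambda))\asymp n^{-2s/(4s+d)}$.
\item[(b)] If $(s+\gamma)/d>2s/(4s+d)$ and only alternatives with $g\ge1/L$ on $W$ are admitted, then $\varepsilon_n(\cW_1(\gamma,\Lambda))\asymp n^{-2s/(4s+d)}$.
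\end{itemize}
\end{theorem}

Let $\gamma=1$. The condition in (a) holds for every $s$ if $d\le2$. For planar point patterns, a bound on the area of the parallel sets of $\partial W$ is therefore as good as full knowledge of $W$, as far as the rate is concerned. The condition in (b) reads $4s^2-(d-4)s+d>0$. It holds for every $s$ if $d\le23$, and in every dimension if $s\ge d/4$.

\section{Conclusions and open problems}\label{sec:concl}

Edge counts of random geometric graphs, computed in all dyadic cubes, attain the optimal exponents \eqref{rate} for testing uniformity on a window of unknown shape and volume. As the lower bounds apply to all tests, no other choice of radii or edge weights improves these exponents.

We have not identified the power of the logarithm in Theorem \ref{thm:main}(b). In particular, we do not know whether anything is lost at $\gamma=\gamma_*$. The rates for $\cW_0$ and $\cW_1$ outside the ranges of Theorem \ref{thm:other} are also open. The test requires $\gamma$ and $\Lambda$, which are part of the null hypothesis. Its thresholds come from union bounds and are presumably conservative for moderate $n$, and we have not studied its power by simulation. Finally, it would be interesting to treat unknown manifolds, and parametric families truncated to an unknown set.

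\appendix

\section{Proofs}

Constants $C$ may change from line to line and may depend on the fixed parameters of the statement being proven. Constants $C_d$ depend only on $d$.

\subsection{Proof of Theorem \ref{thm:local}}\label{app:local}

\noindent{\it Proof:} Put $u:=f-f_G$ on $G$. For $\|z\|\le r$ let $u_z$ be the translate of $u$ by $z$ within each torus. Let $\mathcal{A}u$ be the average of $u_z$ over these $z$, and let $\langle\cdot,\cdot\rangle_G$ be the inner product belonging to $\|\cdot\|_G$. We first show that, for small $\vartheta$,
\begin{equation}\label{coercive}
\langle\mathcal{A}u,u\rangle_G\ge\tfrac34\|u\|_G^2-Cr^{2s}.
\end{equation}
Subdivide $G$ into dyadic cubes of side $w\in[r/\vartheta,2r/\vartheta)$. By Taylor's theorem $u=\pi+v$, where $\pi$ is a polynomial of degree less than $s$ on each small cube and $|v|\le Cw^s$. All norms on these polynomials are equivalent. So on a small cube $P$ both $|\pi|$ and $w\|\nabla\pi\|$ are at most $C_1\|\pi\|_P$, with $C_1=C_1(d,s)$. Translation by $z$ moves at most a fraction $d\vartheta$ of $P$ out of $P$, and the same amount into $P$. We use the gradient bound for points that stay in their small cube and the supremum bound for the others. This gives $\|\pi_z-\pi\|_G^2\le C_1^2(\vartheta^2+4d\vartheta)\|\pi\|_G^2$, and we choose $\vartheta$ so that the factor is at most $1/4$. Then $\|u_z-u\|_G\le\frac12\|u\|_G+3\|v\|_G$. Now \eqref{coercive} follows by averaging the identity $\langle u_z,u\rangle_G=\|u\|_G^2-\frac12\|u_z-u\|_G^2$.

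Since $\|u\|_G\le L$, condition \eqref{signal} with $C\ge L$ implies $t\le n|G|$. Let $p:=\kappa_dr^d/|G|$. Then $S_{G,r}$ is the $U$-statistic with kernel $k(x,y)=\1\{x\sim y\}-p\1\{x,y\in G\}$, and
$$
k_1(x):=\BE k(x,X_1)=\kappa_dr^d\,\mathcal{A}u(x)\1_G(x),\qquad
k_0:=\BE k_1(X_1)=\kappa_dr^d|G|\langle\mathcal{A}u,u\rangle_G.
$$
We multiply the Hoeffding decomposition
$$
S_{G,r}=\binom n2k_0+(n-1)\sum_{i=1}^n(k_1(X_i)-k_0)+\widetilde S
$$
by $\sigma^2$. By \eqref{coercive}, the first term becomes at least $\frac{\kappa_d}{8}\|u\|_G^2-Cr^{2s}$. We have $|k_1|\le Cr^d$ and $\BE k_1(X_1)^2\le Cr^{2d}|G|\|u\|_G^2$. By Bernstein's inequality, with probability at least $1-2e^{-t}$ the second term becomes at most
$$
C\|u\|_G\sqrt{\frac{t}{n|G|}}+\frac{Ct}{n|G|}\le\frac{\kappa_d}{16}\|u\|_G^2+\frac{Ct}{n|G|}
$$
in absolute value. Lemma \ref{lem:U} applies with $b\le Cr^d$ and $a\le C|G|r^d$. So, with probability at least $1-e^{-t}$,
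\begin{equation}\label{degenerate}
\sigma^2|\widetilde S|\le C\Big(\sqrt t\,\sigma+\frac{t}{n|G|}+t^2\sigma^2\Big).
\end{equation}
For uniform points in $G$ we have $k_1=0$, and Lemma \ref{lem:U} with $a,b\le2p$ gives $q_{G,r}(t)\le C(N_G\sqrt{pt}+N_Gpt+t^2)$. By \eqref{count}, $N_G\le2Ln|G|+2t\le Cn|G|$ with probability at least $1-2e^{-t}$. In that case $\sigma^2q_{G,r}(t)$ is also bounded by the right-hand side of \eqref{degenerate}. On the intersection of these three events,
$$
\sigma^2\big(S_{G,r}-q_{G,r}(t)\big)\ge\frac{\kappa_d}{16}\|u\|_G^2-C\Big(r^{2s}+\sqrt t\,\sigma+t^2\sigma^2+\frac t{n|G|}\Big),
$$
which is positive if the constant in \eqref{signal} is large enough.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We begin with two elementary lemmas. The upper bound in the first is the continuous version of an observation in \cite{DKS}.

\begin{lemma}\label{lem:dist}
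For every density $f$ and every $c>0$, $\Delta(f)\le2\int\min\{f,|f-c|\}$. If $m\le f\le2m$ on a Borel set $W$ for some $m>0$, then $\Delta(f)\ge\inf_{c\in\R}\int_W|f-c|$.
\end{lemma}

\noindent{\it Proof:} For $A=\{f>c/2\}$ we have $\delta:=\int\min\{f,|f-c|\}=\int|f-c\1_A|$ and hence $\big|1-c|A|\big|\le\delta$. If $\delta<1$, then $|A|>0$ and the triangle inequality gives $\Delta(f)\le2\delta$. If $\delta\ge1$, the bound is trivial. For the second claim, let $A$ be arbitrary and let $c$ be the point of $[m,2m]$ closest to $1/|A|$. On $W$ both $f$ and $\big|f-1/|A|\big|$ are at least $|f-c|$.\hfill$\square$

\begin{lemma}\label{lem:extra}
Let $g\in\cH(s,L)$, $c\in\R$ and $\omega\ge1$, and let $Q$ be a cube of side $h$. Then
$$
|g(x)-c|\le C\omega^s\Big(\frac1{|Q|}\int_Q|g-c|+h^s\Big),\qquad x\in Q^{[\omega h]}.
$$
\end{lemma}

\noindent{\it Proof:} The Taylor polynomial $\pi$ of $g-c$ at the centre of $Q$, of degree less than $s$, has error at most $Ch^s$ on $Q$ and at most $C(\omega h)^s$ at $x$. By equivalence of norms, $|\pi(x)|\le C\omega^s|Q|^{-1}\int_Q|\pi|$.\hfill$\square$

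\medskip
\noindent{\it Proof of Theorem \ref{thm:upper}:} A cube from $\cQ_j$ that meets $\partial W$ lies in $(\partial W)^{[2^{-j}]}$. By \eqref{W1}, the cubes meeting $\partial W$ therefore form a thin family. Every other cube is contained in $W$ or disjoint from it.

(a) Take $c=1/|W|$. Cubes disjoint from $W$ are empty and thus unmarked. By \eqref{count} and \eqref{quantile}, the probability that some cube contained in $W$ is $c$-marked is at most $\sum_j2^{jd}(2+m_n)e^{-t_j}\le\alpha$. Outside this event the $c$-marked cubes form a thin family.

(b) Let $f=g\1_W$, and let $r_j$ and $\rho_j$ be given by \eqref{radii}. For large $n$, in both cases (i) and (ii), $\cR_j$ contains a radius $r_j'\in[r_j/2,r_j]$, because $\rho_j\ge n^{-2}$. Put
$$
\eta_n:=(\sqrt{t_0}/n)^{2s/(4s+d)},\qquad \delta_j:=\sqrt{t_j2^{jd}/n},\qquad A_j:=(j+1)\rho_j^s+\delta_j.
$$
Then $\rho_j^s=\eta_n2^{j\gamma_*}$ and $t_j\le C(j+1)t_0$. For $j\le J_n$ we also have $t_j\le C\log n$ and $\delta_j\le C$.

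For $G=Q\in\cQ_j$, $r=r_j'$ and $t=t_j$, the right-hand side of \eqref{signal} is at most $CA_j$. To see this, suppose first that $r_j=\rho_j$. Then $\sigma\le C\rho_j^{2s}/\sqrt{t_0}$. Moreover, $\rho_j\le2^{-j}$ implies $\rho_j^{2s+d}\le\sqrt{t_0}/n$, so that $\sqrt{t_0}\rho_j^s\le1$ for large $n$. Hence $t^{1/4}\sigma^{1/2}+t\sigma\le C(j+1)\rho_j^s$. If instead $r_j=\vartheta2^{-j}$, then $\sigma\le C2^{jd}/n$ and $t^{1/4}\sigma^{1/2}+t\sigma\le C\delta_j$.

Since $\sum_j7\cdot2^{jd}e^{-t_j}\le\alpha$, it follows from \eqref{count} and Theorem \ref{thm:local} that, with probability at least $1-\alpha$, all $Q\in\cQ_j$ with $j\le J_n$ and $Q\subset W$ satisfy
\begin{equation}\label{event}
\big|\sqrt{N_Q}-\sqrt{n|Q|f_Q}\big|\le\sqrt{t_j},\qquad\text{and}\qquad
S_{Q,r_j'}>q_{Q,r_j'}(t_j)\ \text{ unless }\ \|f-f_Q\|_Q\le CA_j.
\end{equation}
This event does not involve $c$. Assume that it occurs and that the $c$-marked cubes form a thin family for some $c>0$. It suffices to show that then
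\begin{equation}\label{goal}
\Delta(f)\le C\eta_n+(\log n)^Cn^{-(s+\gamma)/(2s+d)}.
\end{equation}

Call a cube \emph{bad} if it is $c$-marked or meets $\partial W$, and \emph{good} otherwise. Let $U_j$ be the union of the bad cubes in $\cQ_j$. As the bad cubes form a union of two thin families,
\begin{equation}\label{bad}
|P\cap U_j|\le2\Lambda\ell(2^{-i})2^{-(j-i)\gamma}|P|,\qquad P\in\cQ_i,\quad i\le j\le J_n.
\end{equation}
Consider a good cube $Q\in\cQ_j$ with $Q\subset W$. If $N_Q=0$, then \eqref{event} gives $f_Q\le\delta_j^2\le C\delta_j$. If $N_Q\ge1$, it gives $|\sqrt{f_Q}-\sqrt c|\le2\delta_j$, whence $|f_Q-c|\le C\delta_j$, as well as $\|f-f_Q\|_Q\le CA_j$. In both cases
\begin{equation}\label{good}
\frac1{|Q|}\int_Q|g-c_Q|\le CA_j\qquad\text{for some } c_Q\in\{0,c\}.
\end{equation}

Let $v:=\min\{f,|f-c|\}$, which vanishes outside $W$. Fix $J\le J_n$ and put $h:=2^{-J}$. Every point of $[0,1)^d\setminus U_J$ lies in a maximal good cube of some level $j\le J$. For $j\ge1$ these cubes are contained in $U_{j-1}$, and $|U_{j-1}|\le C2^{-j\gamma}$ by \eqref{bad} with $i=0$. Lemma \ref{lem:dist} and \eqref{good} yield
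\begin{equation}\label{stopping}
\begin{split}
\Delta(f)&\le C\sum_{j=0}^J2^{-j\gamma}A_j+2\int_{U_J}v\\
&\le C\eta_n\sum_{j=0}^J(j+1)2^{-j(\gamma-\gamma_*)}+C(\log n)^2n^{-1/2}\big(1+h^{\gamma-d/2}\big)+2\int_{U_J}v.
\end{split}
\end{equation}
Now choose $J$ with $h\asymp n^{-1/(2s+d)}$. Then
$$
n^{-1/2}h^{-d/2}\asymp h^s\asymp n^{-2s/(4s+d)}h^{-\gamma_*},
$$
and in particular $A_J\le(\log n)^Ch^s$. The first term in the last line of \eqref{stopping} is at most $C\eta_n$ if $\gamma>\gamma_*$, and at most $(\log n)^Ch^{s+\gamma}$ otherwise. The second term is at most $\eta_n+(\log n)^Ch^{s+\gamma}$ for large $n$.

For the third term take a power of two $\omega\asymp(\log n)^{1/\gamma}$ with $\omega^\gamma>2\cdot3^d\Lambda^2\ell(h)$, and put $R:=\omega h\le1$. For $x\in W$, the cube $x^{[R]}$ meets at most $3^d$ dyadic cubes of side $R$. Hence \eqref{bad} and \eqref{W2} give
$$
|x^{[R]}\cap U_J|<R^d/\Lambda\le|x^{[R]}\cap W|.
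$$
So $x^{[R]}$ meets a good cube $Q\in\cQ_J$ with $Q\subset W$. By Lemma \ref{lem:extra} and \eqref{good}, $v(x)\le|g(x)-c_Q|\le(\log n)^Ch^s$. Together with $|U_J|\le Ch^\gamma$ this proves \eqref{goal}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}\label{app:lower}

Only the lower bounds remain to be shown. For a function $\psi$ supported in $(0,1)^d$ and a cube $Q=y+[0,h)^d$ we write $\psi_Q(x):=\psi((x-y)/h)$.

\medskip
\noindent{\it Proof of (a):} This is the classical argument of \cite{Ingster87}. Take $W=[0,1)^d$ and a smooth function $\phi\not\equiv0$ with compact support in $(0,1)^d$ and $\int\phi=0$. For $h=2^{-j}$ and independent random signs $\xi_Q$ let $f_\xi:=\1_W+h^s\sum_{Q\in\cQ_j}\xi_Q\phi_Q$. After multiplying $\phi$ by a small constant, $f_\xi$ coincides on $W$ with a function from $\cH(s,2)$ with values in $[2/3,4/3]$. Since $f_\xi$ has mean one on $W$, Lemma \ref{lem:dist} gives $\Delta(f_\xi)\ge\frac12h^s\int|\phi|$. With an independent copy $\xi'$, the likelihood ratio of the mixture has second moment
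$$
\BE\Big(1+h^{2s+d}\|\phi\|_2^2\sum_Q\xi_Q\xi'_Q\Big)^n\le\exp\big(n^2h^{4s+d}\|\phi\|_2^4/2\big).
$$
If $h$ is a sufficiently small multiple of $n^{-2/(4s+d)}$, the total variation distance to the null distribution is less than $1-2\alpha$, and no test has both errors at most $\alpha$.\hfill$\square$

\medskip
We prepare the proof of (b) by four lemmas. From now on $\gamma\le\gamma_*$, so that $\gamma<d/4$, and we put $D:=d-\gamma$. Distances are measured in the maximum norm.

\medskip
\noindent{\bf Random Cantor sets.} Let $Q$ be a dyadic cube of side $h$, let $I\ge3$ be an integer, and put
$$
\tau:=2^{-I}h,\qquad a:=2^{-\lfloor\gamma I\rfloor}\ge(\tau/h)^\gamma.
$$
Starting from $Q$, we perform steps $i=1,\ldots,I$. If $\lfloor\gamma i\rfloor=\lfloor\gamma(i-1)\rfloor$, step $i$ does nothing. Otherwise, every remaining dyadic cube of side $2^{1-i}h$ is cut into two halves orthogonally to the first axis, and an independent fair coin decides which half is kept. Let $F$ be the final set, a union of dyadic cubes of side $\tau$. Then $\PP(x\in F)=a$ for all $x\in Q$.

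Whatever the coins show, for $i\le j\le I$ a dyadic cube of side $2^{-i}h$ contains at most $2\cdot2^{(j-i)D}$ dyadic cubes of side $2^{-j}h$ that meet $F$. Covering by dyadic cubes, we obtain for every cube $P$ of side $R$
\begin{equation}\label{cantor}
|P\cap F^{[2r]}|\le C_d\,r^\gamma\min\{R,h\}^D,\qquad \tau\le r\le\min\{R,h\}.
\end{equation}

\begin{lemma}\label{lem:overlap}
If $F'$ is an independent copy of $F$, then $\BE\exp\big(|F^{[\tau]}\cap F'^{[\tau]}|/(a^2h^d)\big)\le C_d$.
\end{lemma}

\noindent{\it Proof:} Up to a null set, $F^{[\tau]}$ is the union of the translates $F+\tau z$, $z\in\{-1,0,1\}^d$. The exponent is therefore at most $3^dY$, where $Y:=|F\cap F'^{[2\tau]}|/(a^2h^d)$. We condition on $F'$. By \eqref{cantor}, each dyadic cube $P$ of side $2^{-i}h$, $0\le i\le I$, satisfies
$$
|P\cap F'^{[2\tau]}|\le C_d\,ah^d2^{-iD}.
$$
With $P=Q$ this shows $\BE Y\le C_d$. Now reveal the coins of $F$ one at a time, step by step. A coin of step $i$ affects only one cube of side $2^{1-i}h$, and a point that survives step $i$ belongs to $F$ with conditional probability at most $a2^{\gamma i}$. So this coin changes the conditional expectation of $Y$ by at most $C_d2^{-i(d-2\gamma)}$. The number of coins in step $i$ is deterministic and at most $2\cdot2^{iD}$. The squared bounds on the increments thus add up to at most $C_d\sum_i2^{-i(d-3\gamma)}\le C_d$, and the Azuma--Hoeffding bound gives $\BE\exp(3^dY)\le C_d$.\hfill$\square$

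\medskip
\noindent{\bf Holes.} Fix a smooth function $\psi\not\equiv0$ with values in $[0,1]$ and support in $[1/4,3/4]^d$, and an integer $K\ge2$. Let $F_1,\ldots,F_K$ be independent copies of $F$. Let $\Theta$ be the disjoint union of the spaces $[0,1]^m$, $0\le m\le K$. For $\theta=(\theta_1,\ldots,\theta_m)\in\Theta$ put
$$
\pi_\theta:=\frac1K\sum_{i=1}^m\theta_i\,\psi_Q\1_{F_i}.
$$
Take an independent Poisson process on $\R^d$ with intensity $\tau^{-d}$ and independent uniform marks in $[0,1]$. Retain a point $y$ if there is no other point in $y^{[2\tau]}$ and its mark is less than $\pi_\theta(y)$. This is a thinned Mat\'ern hard-core process. The open cubes of side $\tau$ centred at the retained points are called \emph{holes}, and $B_\theta$ is their union. The holes lie in $Q\cap\bigcup_iF_i^{[\tau]}$ and have distance more than $\tau$ from each other and from $\partial Q$. By the Mecke formula,
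$$
\PP(x\in B_\theta\mid F_1,\ldots,F_K)=T\pi_\theta(x),\qquad\text{where}\quad Tu(x):=e^{-4^d}\tau^{-d}\int_{x^{[\tau/2]}}u.
$$
Given $F_1,\ldots,F_K$, the events $\{x\in B_\theta\}$ are independent for points at mutual distances greater than $5\tau$. We define the smooth \emph{dent}
$$
b_Q:=\frac{a}{2K^3}\,T\psi_Q.
$$
The next lemma says that, up to order $K$, the dent is a signed mixture of sets of holes.

\begin{lemma}\label{lem:match}
There is a signed measure $\nu$ on $\Theta$ with $\nu(\Theta)=1$ and total variation $\|\nu\|\le e$ such that
$$
\Phi_k(x_1,\ldots,x_k):=\int_\Theta\PP(x_1,\ldots,x_k\in B_\theta)\,\nu(\dint\theta)=\prod_{l=1}^kb_Q(x_l)
$$
whenever $1\le k\le K$ and $x_1,\ldots,x_k$ have mutual distances greater than $5\tau$.
\end{lemma}

\noindent{\it Proof:} By Markov's inequality for polynomials, $|p'(0)|\le2K^2\sup_{[0,1]}|p|$ if $p$ has degree at most $K$. The theorems of Hahn--Banach and Riesz provide a signed measure $\mu$ on $[0,1]$ with $\|\mu\|\le2$ and $\int p\,\dint\mu=p(0)+p'(0)/(2K^2)$ for all such $p$. Its total mass is one, its first moment is $1/(2K^2)$, and its moments of order $2,\ldots,K$ vanish.

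Let $w_m$ be the probability that a uniform random permutation of $K$ objects has exactly $m$ fixed points. Counting ordered $k$-tuples of fixed points gives $\sum_mw_m(m)_k=1$ for $0\le k\le K$, where $(m)_k=m(m-1)\cdots(m-k+1)$. We put $\nu:=\sum_{m=0}^Kw_m\mu^{\otimes m}$. Then $\nu(\Theta)=1$ and
$$
\|\nu\|\le\sum_{m}w_m2^m=\sum_{k=0}^K\frac1{k!}\le e.
$$
The random functions $Y_i:=T(\psi_Q\1_{F_i})$ are independent with mean $aT\psi_Q$. By conditional independence,
$$
\PP(x_1,\ldots,x_k\in B_\theta)=K^{-k}\sum_{i_1,\ldots,i_k=1}^m\theta_{i_1}\cdots\theta_{i_k}\,\BE\prod_{l=1}^kY_{i_l}(x_l).
$$
Integration with respect to $\mu^{\otimes m}$ removes every term with a repeated index. Each of the $(m)_k$ remaining terms contributes $\prod_lb_Q(x_l)$. Summation with the weights $w_m$ completes the proof.\hfill$\square$

\medskip
\noindent{\bf Two priors on a cube.} Let $\nu=\nu^+-\nu^-$ be the Jordan decomposition, so that $\|\nu^+\|=1+\|\nu^-\|\le(e+1)/2<2$. We define two random functions $u_0,u_1:Q\to[0,1]$.
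\begin{itemize}
\item With probability $\|\nu^+\|/4$ let $u_0=\1_{B_\theta}$, where $\theta$ is drawn from the normalised measure $\nu^+$. Otherwise let $u_0=0$.
\item With probability $\|\nu^-\|/4$ let $u_1=\1_{B_\theta}$, where $\theta$ is drawn from the normalised measure $\nu^-$. With probability $1/4$ let $u_1=b_Q$. Otherwise let $u_1=0$.
\end{itemize}
In both cases the last option has probability $1-\|\nu^+\|/4\ge1/2$. For $\lambda>0$ and $\iota\in\{0,1\}$ let $P_\iota$ be the law of the point process on $Q$ which, given $u_\iota$, is Poisson with intensity $\lambda(1-u_\iota)$.

\begin{lemma}\label{lem:chi}
If $\zeta:=\lambda K^2a^2h^d\le1/2$, then $\chi^2(P_1,P_0)\le C_d(\zeta^{K+1}+\lambda\tau^d)$.
\end{lemma}

\noindent{\it Proof:} Let $\BE_*$ refer to the Poisson process with constant intensity $\lambda$ on $Q$. With respect to it, the process with intensity $\lambda(1-u)$ has density $Z_u=e^{\lambda\int u}\prod_x(1-u(x))$, where the product runs over the points. We have $\BE_*Z_uZ_{u'}=\exp(\lambda\int uu')$. The densities $p_0,p_1$ of $P_0,P_1$ satisfy $p_0\ge1/2$ and
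$$
4(p_0-p_1)=Z:=\int_\Theta\BE Z_{\1_{B_\theta}}\,\nu(\dint\theta)-Z_{b_Q},
$$
where $\BE$ averages over the holes. Expanding the exponential function, we obtain
\begin{equation}\label{chaos}
\chi^2(P_1,P_0)\le\BE_*Z^2=\sum_{k=1}^\infty\frac{\lambda^k}{k!}\int_{Q^k}\big(\Phi_k-b_Q^{\otimes k}\big)^2.
\end{equation}
There is no term with $k=0$ because $\nu(\Theta)=1$.

Let $B$ and $B'$ be independent copies of $B_\theta$ with $\theta$ drawn from $|\nu|/\|\nu\|$, and put $V:=\lambda|B\cap B'|$. The set $B\cap B'$ is covered by $K^2$ intersections of the type considered in Lemma \ref{lem:overlap}. By Jensen's inequality $\BE e^{V/\zeta}\le C_d$, and hence $\BE V^k\le C_d\,k!\,\zeta^k$. We also have $\lambda\int b_Q^2\le\zeta$ and
\begin{equation}\label{pointwise}
\big(\Phi_k-b_Q^{\otimes k}\big)^2(x_1,\ldots,x_k)\le2e^2\,\PP(x_1,\ldots,x_k\in B\cap B')+2\prod_{l=1}^kb_Q(x_l)^2.
\end{equation}
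So the $k$-th term of \eqref{chaos} is at most $C_d\zeta^k$, and the terms with $k>K$ contribute at most $C_d\zeta^{K+1}$.

By Lemma \ref{lem:match}, the term with $k=1$ vanishes, and for $2\le k\le K$ the integrand vanishes unless two points are within distance $5\tau$. We choose such a pair, drop one of its points from the right-hand side of \eqref{pointwise} and integrate this point out. This bounds the $k$-th term by
$$
\binom k2\lambda(10\tau)^d\,\frac{2e^2\,\BE V^{k-1}+2\zeta^{k-1}}{k!}\le C_d\,k\,\zeta^{k-1}\lambda\tau^d.
$$
The sum over $k$ is at most $C_d\lambda\tau^d$.\hfill$\square$

\medskip
\noindent{\bf The windows.} Let $h_1\in[K^{1/D}h,2K^{1/D}h)$ be dyadic, and assume $h_1\le1/8$. We run the Cantor construction in $[0,1)^d$ down to the side length $h_1$, with all coins fixed. This gives a deterministic set $F_*$ consisting of
$$
M\asymp h_1^{-D}\asymp h^{-D}/K
$$
cubes. In each of them we choose one dyadic cube of side $h$ and call it a \emph{cell}.

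\begin{lemma}\label{lem:windows}
Let $W$ be obtained from $[0,1)^d$ by removing, in any number of cells, a realisation of one of the sets $B_\theta$. Then \eqref{W2} holds for $\Lambda\ge4^d$, and for all cubes $P$ of side $R\le1$ and all $r\le R$,
\begin{equation}\label{windows}
|P\cap(\partial W)^{[r]}|\le C_d\big(1+K\min\{1,h/R\}^D\big)\,r^\gamma R^D.
\end{equation}
\end{lemma}

\noindent{\it Proof:} Let $x\in W$. If $r\le\tau/2$, then $x^{[r]}$ meets at most one hole, and if it meets one, it lies in the unit cube. This gives $|W\cap x^{[r]}|\ge r^d$. By monotonicity, the volume is at least $(r/4)^d$ for $r\le2\tau$. For $2\tau\le r\le1$, the box $x^{[r]}\cap[0,1)^d$ has sides of length at least $r$. An axis-parallel line meets the holes in intervals of length $\tau$ with gaps of length at least $\tau$. So at least a third of the box belongs to $W$, and \eqref{W2} follows.

The boundary of the unit cube contributes at most $C_drR^{d-1}\le C_dr^\gamma R^D$ to the left-hand side of \eqref{windows}. If $r\ge h_1$, the holes contribute at most $C_dr^\gamma R^D$, by \eqref{cantor} for $F_*$. Let $r<h_1$. Then at most $C_d(1+(R/h_1)^D)$ cells meet $P^{[r]}$. Since $Kh^D\le h_1^D$, it suffices to show that the holes of one cell contribute at most $C_dKr^\gamma\min\{R,h\}^D$. There are four cases.
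\begin{itemize}
\item If $h\le r<h_1$, the contribution is at most $C_dr^d\le C_dr^\gamma h_1^D\le C_dKr^\gamma h^D$.
\item If $\tau\le r<h$, the $r$-neighbourhood of the holes lies in $\bigcup_iF_i^{[2r]}$, and \eqref{cantor} applies.
\item If $r<\tau\le R$, the relevant holes are disjoint subsets of $P^{[2\tau]}\cap\bigcup_iF_i^{[\tau]}$. By \eqref{cantor} there are at most $C_dK(\min\{R,h\}/\tau)^D$ of them. The boundary of each contributes at most $C_dr\tau^{d-1}\le C_dr^\gamma\tau^D$.
\item If $r\le R<\tau$, there are at most $C_d$ relevant holes, and each contributes at most $C_drR^{d-1}\le C_dr^\gamma R^D$.\hfill$\square$
\end{itemize}

\noindent{\it Proof of (b):} Let $\lambda:=4n$, let $h$ be the largest dyadic side length with $nh^{2s+d}\le(\log n)^{-8}$, and let $K:=\lceil d\log_2(1/h)\rceil\asymp\log n$. Let $c_0>0$ be a small constant. Since $\lfloor\gamma I\rfloor$ takes every positive integer value, for large $n$ we can choose $I\ge3$ such that
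\begin{equation}\label{choicea}
c_0K^3h^s/2<a\le c_0K^3h^s.
\end{equation}
Under the prior $\iota\in\{0,1\}$ we draw an independent copy of $u_\iota$ in each cell. We put $\tilde f:=1-u_\iota$ on the cells and $\tilde f:=1$ on the rest of $[0,1)^d$. For large $n$ we have $1\ge\int\tilde f\ge1-Mh^d\ge1/2$. Let $f:=\tilde f/\int\tilde f$, and let $W$ be the unit cube without the holes.

We first check that the priors belong to the two hypotheses. Since $K\le C_d\ell(h)$ and $\ell(h)=\ell(R)+\log(R/h)$, we have $K\min\{1,h/R\}^D\le C_d\ell(R)$ for all $R\le1$. By Lemma \ref{lem:windows}, $W\in\cW(\gamma,\Lambda)$ for all $\Lambda\ge\Lambda_d$, with a suitable $\Lambda_d$. Under the prior $0$, $f$ is the density of $\mathcal{U}(W)$. Under the prior $1$,
$$
\tilde f=\Big(1-\sum_{Q\in\mathcal{S}}b_Q\Big)\1_W,
$$
where $\mathcal{S}$ is the set of cells with a dent. These cells contain no holes. By \eqref{choicea}, the sum is an average of translates of $c_0h^s\sum_{Q\in\mathcal{S}}\psi_Q$, multiplied by a factor less than one. For small $c_0$ it follows that $1/2\le\tilde f\le1$ on $W$ and that $f=g\1_W$ with $g\in\cH(s,2)$. The dent $b_Q$ vanishes on at least $3/8$ of $Q$. Hence, for every $c\in\R$,
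$$
\int_Q|b_Q-c|\ge\max\Big\{\frac38|c|h^d,\int b_Q-|c|h^d\Big\}\ge\frac3{11}\int b_Q\asymp h^{s+d}.
$$
With probability tending to one, $\mathcal{S}$ has at least $M/8$ elements. In that case Lemma \ref{lem:dist} and $(s+\gamma)/(2s+d)\le1/2$ give
\begin{equation}\label{separation}
\Delta(f)\ge c_1h^{s+\gamma}/K\ge c_2(\log n)^{-5}n^{-(s+\gamma)/(2s+d)}
\end{equation}
with constants $c_1,c_2>0$.

Next we show that the priors cannot be distinguished. For small $c_0$ we have $\zeta\le4c_0^2K^8nh^{2s+d}\le1/2$, so that $\zeta^{K+1}\le h^d$. The assumption $\gamma\le\gamma_*$ means $sd/\gamma\ge4s+d$. Together with $\tau\le a^{1/\gamma}h$ and $n\le h^{-(2s+d)}$ this yields
$$
\lambda\tau^d\le(\log n)^Ch^{sd/\gamma-2s}\le(\log n)^Ch^{2s+d}.
$$
By Lemma \ref{lem:chi}, $\chi^2(P_1,P_0)\le Ch^d$. Suppose that we observe a Poisson process with intensity $\lambda\tilde f$. Its restrictions to the cells and to the rest of the cube are independent under either prior, and the last restriction has the same law under both. The $\chi^2$-divergence of the two mixtures is therefore at most
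$$
(1+Ch^d)^M-1\le\exp(Ch^\gamma)-1\to0.
$$
With probability tending to one the process has at least $n$ points. Given $f$ and this event, $n$ of them chosen at random are i.i.d.\ with density $f$. Hence, for every sequence of tests, the sum of the maximal error probabilities under $H_0$ and under the alternatives satisfying \eqref{separation} is at least $1-o(1)$. As $2\alpha<1$, this proves (b).\hfill$\square$

\medskip
\noindent{\it Proof of Remark \ref{rem:log}:} Deleting $\ell(R)$ shrinks the class but keeps the unit cube in it. So the upper bounds and part (a) persist. For the lower bound we keep $K$ fixed, take $h\asymp n^{-1/(2s+d-d/K)}$ and choose $a$ as in \eqref{choicea}. By \eqref{windows}, condition \eqref{W1} holds with $C_dK$ in place of $\Lambda\ell(R)$. We now have $\zeta\le Ch^{d/K}$ and $\lambda\tau^d\le Ch^{2s+d}$, so that again $\chi^2(P_1,P_0)\le Ch^d$. The first inequality in \eqref{separation} gives the claim.\hfill$\square$

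\subsection{Proof of Theorem \ref{thm:other}}\label{app:other}

\noindent{\it Proof:} Both lower bounds follow from the proof of Theorem \ref{thm:main}(a), which uses only the window $[0,1)^d$ and densities that are at least $2/3$ on it.

(a) We use $\varphi_n$ with the radii (i), but admit only $i=0$ in the definition of a thin family. The proof of Theorem \ref{thm:upper} up to \eqref{stopping} uses neither \eqref{W2} nor any other value of $i$. Take $J=J_n$, so that $h\asymp(\log n/n)^{1/d}$, and use $\int_{U_J}v\le L|U_J|\le Ch^\gamma$. The assumption implies $\gamma>\gamma_*$. So \eqref{stopping} becomes
$$
\Delta(f)\le C\eta_n+(\log n)^C(n^{-1/2}+n^{-\gamma/d})\le Cn^{-2s/(4s+d)}.
$$

(b) Here one can find a large subset of $W$ and test uniformity on it. A similar two-step scheme is used for discrete distributions in \cite{DKS}. By \eqref{W1}--\eqref{W3}, there is a power of two $\omega\asymp(\log n)^{1/\gamma}$ such that the following holds for $1/n\le R\le1/2$. For $x\in W$, the cube $x^{[R]}$ contains a point of $W$ outside $(\partial W)^{[3R/\omega]}$. For $x\in\partial W$, it contains a point of $\R^d\setminus W$ outside $(\partial W)^{[3R/\omega]}$.

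Put $r:=n^{-2/(4s+d)}$ and let $H$ be the smallest dyadic side length with
$$
H\ge\max\big\{r/\vartheta,\ \omega\,((\log n)^2/n)^{1/d}\big\}.
$$
Split the sample into two halves. Call a dyadic cube $Q$ of side $H$ \emph{safe} if every dyadic cube in $\R^d$ of side $H/\omega$ that meets $Q^{[H]}$ contains a point of the first half. Let $G$ be the union of the safe cubes. We compute $S_{G,r}$ from the second half and reject if $G\neq\emptyset$ and $S_{G,r}>q_{G,r}(t)$, where $t:=\log(10/\alpha)$.

If $Q$ meets $\partial W$, the choice of $\omega$ shows that one of the small cubes in question is disjoint from $W$, so $Q$ is not safe. As safe cubes contain sample points, $G\subset W$ almost surely. By \eqref{quantile} the test has level $\alpha$.

Now let $f=g\1_W$ with $g\ge1/L$ on $W$. For large $n$, with probability at least $1-\alpha/2$, all dyadic cubes of side $H/\omega$ inside $W$ contain a point of the first half. We condition on such a first half. Then $W\setminus G\subset(\partial W)^{[3H]}$, so that $|W\setminus G|\le CH^\gamma$ and $|G|\ge1/(2\Lambda)$. Put $c:=f_G$. By Theorem \ref{thm:local}, the test rejects with conditional probability at least $1-\alpha/2$ unless $\|f-c\|_G\le Cr^s$. It remains to show that this inequality forces $\Delta(f)\le Cr^s$.

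For each $x\in W\setminus G$, the cube $x^{[\omega H]}$ meets a safe cube $Q_x$. Each safe cube is used in this way by a set of points of volume at most $C\omega^dH^d$. Lemma \ref{lem:extra} and the Cauchy--Schwarz inequality give
$$
\int_{W\setminus G}|f-c|\le C\omega^s\int_{W\setminus G}\big(\|f-c\|_{Q_x}+H^s\big)\,\dint x
\le C\omega^s\big(\omega^{d/2}H^{\gamma/2}r^s+H^{s+\gamma}\big).
$$
Since $H\le Cr+(\log n)^Cn^{-1/d}$ and $(s+\gamma)/d>2s/(4s+d)$, the right-hand side is $o(r^s)$. By Lemma \ref{lem:dist}, $\Delta(f)\le2\int_W|f-c|\le Cr^s$.\hfill$\square$

\section{An exponential inequality for $U$-statistics}

Let $Y_1,\ldots,Y_m$ be i.i.d.\ with law $P$, and let $\tilde k$ be a bounded symmetric kernel with $\BE\tilde k(y,Y_1)=0$ for all $y$. The inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ}, see also \cite[Theorem 3.4]{HR}, states that for $t\ge1$, with probability at least $1-e^{-t}$,
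\begin{equation}\label{GLZ}
\Big|\sum_{i<j}\tilde k(Y_i,Y_j)\Big|\le C\Big(m\|\tilde k\|_2\,t^{1/2}+m\|\tilde k\|_{\rm op}\,t+m^{1/2}\sup_y\|\tilde k(y,\cdot)\|_2\,t^{3/2}+\|\tilde k\|_\infty t^2\Big).
\end{equation}
Here $C$ is universal, the $L^2$-norms refer to $P\otimes P$ and $P$, and $\|\cdot\|_{\rm op}$ is the norm of the integral operator on $L^2(P)$. We need the following consequence.

\begin{lemma}\label{lem:U}
Let $k$ be a symmetric kernel with $|k|\le1$, and put $a:=\BE|k(Y_1,Y_2)|$ and $b:=\sup_y\BE|k(y,Y_1)|$. Let $\tilde k(x,y):=k(x,y)-\BE k(x,Y_1)-\BE k(y,Y_1)+\BE k(Y_1,Y_2)$. Then, for $t\ge1$, with probability at least $1-e^{-t}$,
$$
\Big|\sum_{i<j}\tilde k(Y_i,Y_j)\Big|\le C\big(m\sqrt{at}+mbt+t^2\big).
$$
\end{lemma}

\noindent{\it Proof:} The kernel $\tilde k$ arises from $k$ by an orthogonal projection in each variable. Hence $\|\tilde k\|_2^2\le a$ and, by Schur's test, $\|\tilde k\|_{\rm op}\le b$. Moreover, $\|\tilde k(y,\cdot)\|_2^2\le4b$ and $|\tilde k|\le4$. The claim follows from \eqref{GLZ} and $\sqrt{mb}\,t^{3/2}\le mbt+t^2$.\hfill$\square$

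\end{document}
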